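# A short proof of Watanabe's escape-rate theorem for shift selfsimilar additive sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe determined the rate of escape of shift selfsimilar additive sequences in $\mathbb R^d$. We prove his theorem from the definitions, using a counting argument, one first-moment inequality and the first Borel–Cantelli lemma. The proof needs no Fourier analysis and no regularization of the gauge. In a separate last section, the same method sharpens his series test to an exact zero–one law for nested convex targets.

## 1. The theorem, earlier work, and what is new

Fix $a>1$. A random sequence $(W(n))_{n\in\mathbb Z}$ in $\mathbb R^d$ is *shift $a$-selfsimilar additive* if

- $(W(n+1))_n$ has the same law as $(aW(n))_n$, and
- for each $n$, the increment $W(n+1)-W(n)$ is independent of $(W(k))_{k\le n}$.

We assume throughout that $W(0)$ is not almost surely constant. Watanabe makes the stronger assumption that its law is *full*, that is, not supported in a hyperplane.

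A *gauge* is a positive nonincreasing sequence $(g(n))_{n\ge0}$. Put
$$
L(g)=\liminf_{n\to\infty}\frac{|W(n)|}{a^ng(n)},\qquad F(r)=P(|W(0)|\le r).
$$
Let $D=\inf\{r>0:F(r)>0\}$, the distance from the origin to the support of the law of $W(0)$. The function $F$ is of *dominated variation* if it is positive on $(0,\infty)$ and $\limsup_{r\downarrow0}F(2r)/F(r)<\infty$.

**Theorem 1** (Watanabe [9]).

**(a)** *For every gauge $g$, almost surely*
$$
L(g)=C(g):=\inf\Big\{\delta>0:\ \sum_{n\ge0}F(\delta g(n))=\infty\Big\},\qquad \inf\emptyset=\infty .
$$

**(b)** *$\liminf_{n\to\infty}a^{-n}|W(n)|=D$ almost surely.*

**(c)** *There is a gauge $g$ with $L(g)=1$ almost surely if and only if $F$ is not of dominated variation.*

**(d)** *Let $F$ be of dominated variation and let $g$ be a gauge. Then almost surely $L(g)=0$ if $\sum_nF(g(n))=\infty$, and $L(g)=\infty$ otherwise.*

Parts (b) and (c) form the main theorem of [9], Theorem 1.1. Parts (d) and (a) are its Theorems 1.2 and 3.1.

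**Earlier work.** Pruitt [6] studied the analogous questions for random walks with nonnegative steps. Watanabe introduced the present sequences in [8], where he treated the increasing one-dimensional case. The only earlier proof of Theorem 1 that I know is the one in [9]. Its substance is the divergence half of (a), which it obtains in four stages.

1. A Fourier argument shows that $\sum_nP(|W(n)|\le M)<\infty$ (Lemma 3.3). It relies on an integral estimate for lacunary cosine sums imported from [8] (Lemma 3.2).
2. The gauge is replaced by a majorant that cannot decrease too fast (Lemmas 3.4 and 3.5).
3. Such gauges are handled by passing to an arithmetic progression and making two last-exit decompositions (Lemma 3.6).
4. The regularization is removed (Lemma 3.7).

**What is new.** Lemma 1 below replaces stage 1, including the imported estimate, by a count of coin tosses. Lemma 2 replaces stages 2–4 by a single inequality that applies to every gauge. The key is to use an escape event with a fixed delay and a fixed additive margin. Its probability does not depend on the starting time, and transience supplies the margin however irregular the gauge is.

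The proof uses neither fullness nor the dimension, so it holds verbatim in any separable Banach space. It is complete in Section 2. Section 3 proves a sharper result that is not in [9] and is not needed for Theorem 1.

**Borrowed ideas.** Conditioning a sum so that its terms take two values, and then counting outcomes, is the classical device of Kolmogorov [5] and Rogozin [7]. Last-exit arguments go back at least to Dvoretzky and Erdős [3], and ours is a modification of inequality (3.9) in [9]. The deduction of (b)–(d) from (a) follows [9].

## 2. Proof of Theorem 1

Let $X_j=a^{-j}(W(j)-W(j-1))$. By the two defining properties, the $X_j$ are i.i.d., the family $(X_j)_{j>n}$ is independent of $W(n)$, and $a^{-n}W(n)$ has the law of $W(0)$. Also,
$$
a^{-n}\big(W(n+k)-W(n)\big)=\sum_{j=1}^k a^jX_{n+j}.\tag{1}
$$

The variable $X_1$ is not almost surely constant. Otherwise each $W(0)-W(-n)$ would be constant. Since $W(-n)\to0$ in probability, $W(0)$ would be constant too.

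**Lemma 1.** *$|W(n)|\to\infty$ almost surely as $n\to\infty$.*

*Proof.* Let $(X_j')$ be a copy of $(X_j)$ independent of $W$. Since $X_1$ is not constant, there is $c>0$ with
$$
p:=P(c\le|X_1-X_1'|\le2c)>0 .
$$
Fix $M>0$, and choose an integer $\ell$ with $a^\ell\ge5$ and $ca^\ell>4M$. Call $j\in\{1,\dots,n\}$ *good* if $\ell$ divides $j$ and $c\le|X_j-X_j'|\le2c$. The number $N$ of good indices is binomial with parameters $\lfloor n/\ell\rfloor$ and $p$.

In the sum $W(n)=W(0)+\sum_{j=1}^na^jX_j$, toss an independent fair coin for each $j$ to decide whether to replace $X_j$ by $X_j'$. This does not change the law of the sum. Condition on everything except the coins at the good indices, which leaves $2^N$ equally likely outcomes.

If $j$ is the largest index at which two outcomes differ, the distance between their sums is at least
$$
ca^j-2c\sum_{i\ge1}a^{j-i\ell}=ca^j\Big(1-\frac2{a^\ell-1}\Big)\ge\frac{ca^\ell}2>2M .
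$$
So at most one outcome gives a sum of norm at most $M$. Therefore
$$
P(|W(n)|\le M)\le E\,2^{-N}=(1-p/2)^{\lfloor n/\ell\rfloor}.
$$
This is summable in $n$. Apply the Borel–Cantelli lemma for $M=1,2,\dots$ ∎

**Lemma 2.** *If $g$ is a gauge and $P(L(g)>1)>0$, then $\sum_nF(g(n))<\infty$.*

*Proof.* On the event $\{L(g)>1\}$ there is a random $\theta<1$ with $a^kg(k)\le\theta|W(k)|$ for all large $k$. By Lemma 1, almost surely on this event,
$$
|W(k)-W(0)|-a^kg(k)\to\infty .
$$
Hence we can fix a nonrandom integer $m\ge1$ such that the events
$$
E_n=\big\{\,a^{-n}|W(n+k)-W(n)|>a^kg(k)+g(0)\ \text{ for all }k\ge m\,\big\},\qquad n\ge0,
$$
satisfy $q:=P(E_0)>0$. By (1), each $E_n$ has probability $q$ and is independent of
$$
A_n=\{a^{-n}|W(n)|\le g(n)\}.
$$

Suppose $A_n\cap E_n$ occurs and $k\ge m$. Since $g$ is nonincreasing,
$$
a^{-n}|W(n+k)|>a^kg(k)+g(0)-g(n)\ge a^kg(n+k),
$$
so $A_{n+k}$ does not occur. Thus at most $m$ of the events $A_n\cap E_n$ occur. Taking expectations gives
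$$
q\sum_{n\ge0}F(g(n))=\sum_{n\ge0}P(A_n\cap E_n)\le m. \qquad ∎
$$

**Proof of (a).** If $0<\delta<C(g)$, then
$$
\sum_nP\big(|W(n)|\le\delta a^ng(n)\big)=\sum_nF(\delta g(n))<\infty,
$$
so $L(g)\ge\delta$ almost surely by the Borel–Cantelli lemma. If $\delta>C(g)$, the series diverges, and Lemma 2 for the gauge $\delta g$ gives $L(g)\le\delta$ almost surely. Let $\delta$ range over the positive rationals.

**Proof of (b).** Take $g\equiv1$ in (a). The series diverges exactly when $F(\delta)>0$, so $C(g)=D$.

**Proof of (d).** The ratio $F(2r)/F(r)$ is bounded on some interval $(0,\varepsilon)$, and it is at most $1/F(\varepsilon)$ for $r\ge\varepsilon$. So the series $\sum_nF(\delta g(n))$ converges either for all $\delta>0$ or for none. Apply (a).

**Proof of (c).** The "only if" part follows from (d). Conversely, suppose $F$ is not of dominated variation. If $D>0$, take $g\equiv D$ and use (b).

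If $D=0$, then $F$ is positive on $(0,\infty)$, so there are $r_1>r_2>\dots>0$ with
$$
F(r_k/2)\le2^{-k}F(r_k).
$$
Let $g$ list $r_1,r_2,\dots$ in order, repeating $r_k$ exactly $\lceil1/F(r_k)\rceil$ times. The $k$th block contributes at least $1$ to $\sum_nF(g(n))$ and at most $2^{1-k}$ to $\sum_nF(g(n)/2)$. Hence $\frac12\le C(g)\le1$. By (a), the gauge $\tilde g=C(g)\,g$ satisfies $L(\tilde g)=1$ almost surely.

This completes the proof of Theorem 1. ∎

**Remark.** If $(Y(n))$ is a stationary sequence of Ornstein–Uhlenbeck type with parameter $a$ and $x\in\mathbb R^d$, then $W(n)=a^n(Y(n)-x)$ is shift $a$-selfsimilar additive. So Theorem 1 also gives the recurrence results in [9, Corollaries 1.1 and 1.2].

## 3. A supplement: the exact zero–one law

When $C(g)=1$, Theorem 1 does not decide whether $|W(n)|\le a^ng(n)$ holds infinitely often. The next theorem, applied to balls, settles this boundary case. In this section $|\cdot|$ is the Euclidean norm on $\mathbb R^d$.

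**Theorem 2.** *Suppose the law $\mu$ of $W(0)$ is full. Let $K_0\supseteq K_1\supseteq\cdots$ be nonempty compact convex subsets of $\mathbb R^d$. Then*
$$
P\big(a^{-n}W(n)\in K_n\text{ infinitely often}\big)=
\begin{cases}0&\text{if }\sum_n\mu(K_n)<\infty,\\ 1&\text{if }\sum_n\mu(K_n)=\infty.\end{cases}
$$

For general stationary Markov chains, nested targets with a divergent series of measures need not be hit infinitely often; see Dedecker, Merlevède and Rio [2].

We need a version of Lemma 1 for shells around convex sets. Related bounds for selfsimilar measures are known for balls [4] and for neighbourhoods of algebraic varieties [1]. We do not use them.

**Lemma 3.** *Suppose $\mu$ is full, and let $M>0$. There are $\theta\in(0,1)$ and an integer $\ell\ge1$ such that, for every $n\ge0$ and every nonempty compact convex set $K$,*
$$
P\big(0<\operatorname{dist}(W(n),K)\le M\big)\le\theta^{\lfloor n/\ell\rfloor}.
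$$

*Proof.* Let $S=\{x:0<\operatorname{dist}(x,K)\le M\}$, and write $B(x,r)$ for a closed ball. Then
$$
B(x,M)\not\subseteq\operatorname{conv}S\qquad\text{for every }x\in S.\tag{2}
$$
Indeed, $\operatorname{dist}(\cdot,K)$ is convex, so it is at most $M$ on $\operatorname{conv}S$. But moving $x$ a distance $M$ directly away from its nearest point in $K$ raises its distance from $K$ above $M$.

The law of $X_1$ is full: apply the argument preceding Lemma 1 to $\langle v,W(n)\rangle$ for each $v\ne0$. So its support contains affinely independent points $x_0,\dots,x_d$. Put
$$
V_j=\sum_{i=0}^da^{-i}X_{j-i},\qquad s=\sum_{i=0}^da^{-i}.
$$
The support of the law of $V_j$ contains the vertices $y_i=sx_i$ $(0\le i\le d)$ of a simplex. It also contains the interior point $y_{d+1}=\sum_{i=0}^da^{-i}x_i$ of that simplex. By continuity of barycentric coordinates, there is $\eta>0$ such that
$$
|z_i-y_i|\le2\eta\ \ (0\le i\le d+1)\quad\Longrightarrow\quad B(z_{d+1},\eta)\subseteq\operatorname{conv}\{z_0,\dots,z_d\}.\tag{3}
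$$
Choose an integer $\ell>d$ with
$$
\eta a^\ell\ge M,\qquad \frac{\eta+\max_i|y_i|}{a^\ell-1}\le\eta.\tag{4}
$$

Let $J$ be the set of multiples of $\ell$ in $\{1,\dots,n\}$. Then $W(n)=R+\sum_{j\in J}a^jV_j$, where $R$ and the $V_j$, $j\in J$, are independent. Without changing the law of the sum, replace each $V_j$ by one of $d+2$ independent copies $V_j^0,\dots,V_j^{d+1}$, selected by an independent fair die with $d+2$ faces.

Call $j\in J$ *good* if $|V_j^i-y_i|\le\eta$ for all $i$. The indices are good independently, with a common probability $p>0$. Condition on everything except the dice at the $N$ good indices.

Fix a good $j$ and the values of the dice at all larger good indices. This fixes the total $u$ of all terms other than those with good index at most $j$. If die $j$ shows $i$, then by (4) the whole sum has the form $u+a^jz_i$ with $|z_i-y_i|\le2\eta$, whatever the remaining dice show.

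Suppose each of the $d+2$ values of die $j$ could be completed to an outcome whose sum lies in $S$. By (3), $\operatorname{conv}S$ would contain a ball of radius $a^j\eta\ge M$ centred in $S$, contradicting (2). So at most $d+1$ values can be completed in this way.

Going through the good indices in decreasing order, we see that at most $(d+1)^N$ of the $(d+2)^N$ outcomes give a sum in $S$. Hence
$$
P(W(n)\in S)\le E\Big[\Big(\frac{d+1}{d+2}\Big)^N\Big]=\Big(1-\frac p{d+2}\Big)^{\lfloor n/\ell\rfloor}.\qquad ∎
$$

*Proof of Theorem 2.* Let $A_n=\{a^{-n}W(n)\in K_n\}$, so that $P(A_n)=\mu(K_n)$. The convergent case is the Borel–Cantelli lemma.

Suppose that with positive probability only finitely many $A_n$ occur. By Lemma 3 and the Borel–Cantelli lemma, $\operatorname{dist}(W(k),a^kK_k)\to\infty$ almost surely on that event. Put $\rho=\max_{x\in K_0}|x|$. We can then fix $m\ge1$ such that the events
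$$
E_n=\big\{\operatorname{dist}\big(a^{-n}(W(n+k)-W(n)),\,a^kK_k\big)>\rho\ \text{ for all }k\ge m\big\}
$$
satisfy $q:=P(E_0)>0$. By (1), each $E_n$ has probability $q$ and is independent of $A_n$.

On $A_n\cap E_n$ we have $|a^{-n}W(n)|\le\rho$. So for $k\ge m$ the point $a^{-n}W(n+k)$ lies outside $a^kK_k\supseteq a^kK_{n+k}$, and $A_{n+k}$ does not occur. As in Lemma 2, it follows that $q\sum_n\mu(K_n)\le m$, so the series converges. ∎

## References

1. T. Bénard, W. He and H. Zhang, *Khintchine dichotomy and Schmidt estimates for self-similar measures on $\mathbb R^d$*, arXiv:2508.09076.
2. J. Dedecker, F. Merlevède and E. Rio, *Criteria for Borel–Cantelli lemmas with applications to Markov chains and dynamical systems*, arXiv:1904.01850.
3. A. Dvoretzky and P. Erdős, *Some problems on random walk in space*, Proc. Second Berkeley Symp. Math. Statist. Probab. (1951), 353–367.
4. D.-J. Feng and K.-S. Lau, *Multifractal formalism for self-similar measures with weak separation condition*, J. Math. Pures Appl. 92 (2009), 407–428.
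5. A. N. Kolmogorov, *Sur les propriétés des fonctions de concentrations de M. P. Lévy*, Ann. Inst. H. Poincaré 16 (1958), 27–34.
6. W. E. Pruitt, *The rate of escape of random walk*, Ann. Probab. 18 (1990), 1417–1461.
7. B. A. Rogozin, *An estimate for concentration functions*, Theory Probab. Appl. 6 (1961), 94–97.
8. T. Watanabe, *Limit theorems for shift selfsimilar additive random sequences*, Osaka J. Math. 39 (2002), 561–603.
9. T. Watanabe, *Escape rates for multi-dimensional shift selfsimilar additive sequences*, arXiv:1403.0696 (2014). All numbering and comparisons refer to this version.
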